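\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Li}{{\rm Li}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cM}{{\cal M}}

\title{On primes having a prescribed primitive root\\
in arithmetic progressions of large modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $g\ne 0,\pm1$ be rational and $t\ge1$. We express the density of the primes
$p\equiv a\pmod f$ modulo which $g$ has index $t$ as a sum of two explicit Euler
products. Under the Generalized Riemann Hypothesis (GRH) we show that this density
gives the number of such primes up to $x$ in almost all classes of every modulus with
$\varphi(f)=o(x/\log^2x)$, and in all classes of almost all moduli
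$f\le x^{1/2-\varepsilon}$. On average over both $a$ and $f$ we reach
$f=o(x/\log x)$, a threshold of the best possible order. For primitive roots an
asymptotic formula was previously known for $f=x^{o(1)}$.
\end{abstract}

\section{Introduction}
Fix a rational number $g\ne0,\pm1$. If the prime $p$ divides neither the numerator nor
the denominator of $g$, let $r(p)$ be the index in $\mathbb F_p^*$ of the subgroup
generated by $g$. Thus $r(p)=1$ means that $g$ is a primitive root mod $p$. (The letters
$p,q,\ell$ always stand for primes.) Artin predicted that this happens infinitely often
unless $g$ is a square. Hooley \cite{H} obtained an asymptotic formula under GRH, by
which we mean the Riemann Hypothesis for Dedekind zeta functions. A proof of GRH has
recently been announced; see Liu \cite[Theorem 1.1]{Liu}, which builds on work of OpenAI.
Granted this, all results below are unconditional. We keep the label GRH to show where
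it is used.

Fix also an integer $t\ge1$. For $1\le a\le f$ with $(a,f)=1$, let $\pi_{g,t}(x;f,a)$
count the primes $p\le x$ with $p\equiv a\pmod f$ and $r(p)=t$. Put
$\zeta_n=e^{2\pi i/n}$ and $K_n=\Q(\zeta_n,g^{1/n})$. Let $d_n(a,f)$ be the proportion
of the automorphisms of $K_n(\zeta_f)$ that fix $K_n$ pointwise and send $\zeta_f$ to
$\zeta_f^a$. Put
$$\delta_t(a,f,g)=\sum_{k=1}^\infty\mu(k)d_{kt}(a,f),\qquad
E(x;f,a)=\pi_{g,t}(x;f,a)-\delta_t(a,f,g)\Li(x),$$
where $\Li(x)=\int_2^xdu/\log u$. Sums and maxima over $a$ run over the reduced classes
mod $f$. Implied constants may depend on $g$, $t$ and $\varepsilon$, but never on $a$
or $f$.

Lenstra's work \cite{L} gives $E(x;f,a)=o(x/\log x)$ for fixed $f$, under GRH. Moree
\cite{M1} evaluated $\delta_1(a,f,g)$ as an Euler product for integers $g$. The
dependence of the error on $f$ was worked out by Zoeteman (for the dependence on $g$
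see also Fan and Pollack \cite{FP}).

\begin{Thm}\label{zoet} {\rm \cite{Z} (GRH)}.
Let $g\ne-1$ be an integer that is not a square, and let $t=1$. For $f\le\sqrt x$ we
have
$$E(x;f,a)\ll\frac{x\max(\log 2f,\log\log x)}{\varphi(f)\log^2x}.$$
\end{Thm}

This yields an asymptotic formula only if $f=x^{o(1)}$. We extend Moree's evaluation to
all $g$ and $t$, and show that it governs the count for moduli almost as large as $x$.

Write $g=(-1)^jg_0^h$ with $j\in\{0,1\}$, $g_0$ a positive rational and $h$ maximal. Let
$D$ be the discriminant of $\Q(\sqrt{g_0})$, and let $D=\prod_\ell\gamma_\ell$ be its
factorization into prime discriminants, with $\gamma_\ell=1$ for $\ell\nmid D$. Write
$m_\ell$ for the largest power of $\ell$ dividing $m$. Put
$P(n)=\varphi((n,f))/\varphi(n)$ if $a\equiv1\pmod{(n,f)}$, and $P(n)=0$ otherwise. For
$n\in\{1,\ell,\ell^2,\dots\}$ put
$$X_\ell(n)=\begin{cases}
P(n)&\text{if }\gamma_\ell\mid n;\\
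(\frac{\gamma_\ell}{a})P(n)&\text{if }\gamma_\ell\nmid n\text{ and }\gamma_\ell\mid f;\\
0&\text{otherwise,}\end{cases}$$
where $(\frac\cdot\cdot)$ is the Kronecker symbol, and
$$(\alpha_\ell(n),\beta_\ell(n))=\begin{cases}
(P(2^jn),\,0)&\text{if }\ell=2,\ n\mid h;\\
(\frac12P(n),\,X_2(2n)-\frac12X_2(n))&\text{if }\ell=2,\ j=1,\ n=2h_2;\\
\frac{(n,h)}{n}\,(P(n),\,X_\ell(n))&\text{otherwise.}\end{cases}$$

\begin{Thm}\label{euler}
Put $A_\ell=\alpha_\ell(t_\ell)-\alpha_\ell(\ell t_\ell)$ and
$B_\ell=\beta_\ell(t_\ell)-\beta_\ell(\ell t_\ell)$. Then
$$\delta_t(a,f,g)=\frac1{\varphi(f)}\Big(\prod_\ell A_\ell+\prod_\ell B_\ell\Big).$$
We have $|B_\ell|\le A_\ell\le1$, so that $0\le\delta_t(a,f,g)\le2/\varphi(f)$. If
$\delta_t(a,f,g)\neq0$, then
\begin{equation}\label{low}
\varphi(f)\delta_t(a,f,g)\gg\prod_{\ell\mid(a-1,f)}\Big(1-\frac1\ell\Big).
\end{equation}
\end{Thm}

The case $t=1$ is in \cite{M1} and in Lenstra, Moree and Stevenhagen \cite{LMS}, whose
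character sum method we follow. For $f=1$ see \cite{LMS,M2}, and for progressions with
$g=4$ see \cite{BMPS}. As an example, $\delta_2(a,8,2)$ equals $A/4,0,0,A/2$ for
$a=1,3,5,7$, where $A=\prod_\ell(1-1/(\ell^2-\ell))$ is Artin's constant.

Our main results are the next two. The first shows that the error term known for one
class to a fixed modulus bounds the sum of the errors over all classes, for every
$f\le x/\log^{10}x$.

\begin{Thm}\label{mean} {\rm (GRH)}. Let $x\ge3$.
\begin{itemize}
\item[i)] For every $f\le x$,
$$\sum_a|E(x;f,a)|\ll\frac{x\log\log x}{\log^2x}
+\frac x{\log x}\Big(\frac{\varphi(f)\log^2x}{x}\Big)^{1/8}.$$
\item[ii)] For $1\le F\le x$,
$$\frac1F\sum_{f\le F}\sum_a|E(x;f,a)|\ll\frac{x\log\log x}{\log^2x}
+\frac x{\log x}\Big(\frac{F\log x}{x}\Big)^{1/6}.$$
\end{itemize}
\end{Thm}

The bound in i) is $o(x/\log x)$ when $\varphi(f)=o(x/\log^2x)$. This matches the range
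of Tur\'an's theorem \cite{T} on primes without any condition on the index. The bound in
ii) is $o(x/\log x)$ when $F=o(x/\log x)$, and this threshold has the right order.
Indeed, suppose that $\delta=\delta_t(1,1,g)>0$. The classes containing no prime up to
$x$ already give
$$\sum_a|E(x;f,a)|\ge\Big(\delta-\frac{2\pi(x)}{\varphi(f)}\Big)\Li(x).$$
So the left side of ii) is $\gg x/\log x$ once $F$ exceeds a large constant times
$x/\log x$.

The second result bounds the number of exceptions.

\begin{Thm}\label{main} {\rm (GRH)}.
Let $0<\varepsilon<1/2$. There is a constant $C=C(g,t,\varepsilon)$ such that the
following holds for $x\ge C$ and $T\ge\log x$. Call the reduced class $a$ mod $f$
exceptional if
$$|E(x;f,a)|>C\,\frac{x\log T}{\varphi(f)\log^2x}.$$
\begin{itemize}
\item[i)] If $f\le x^{1-\varepsilon}$, then at most $\varphi(f)/T$ classes mod $f$ are
exceptional.
\item[ii)] If $F\le x^{1/2-\varepsilon}$, then at most $F/T$ moduli $f\le F$ have an
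exceptional class.
\item[iii)] If $f\le x^{1/2-\varepsilon}$, then for every $a$,
$$\pi_{g,t}(x;f,a)\le\delta_t(a,f,g)\Li(x)+Cx^{1-\varepsilon/5}/\varphi(f).$$
\end{itemize}
\end{Thm}

With $T=\max(2f,\log x)$ there are no exceptions in i), and we recover Theorem
\ref{zoet}. With $T=x^\eta$ the error is $O(\eta x/(\varphi(f)\log x))$ and the
exceptional sets are smaller than the trivial bound by a power of $x$.
Section \ref{applic} contains applications to least primes.\\

\noindent{\tt Remark}. One would like to have $E(x;f,a)=o(x/(\varphi(f)\log x))$ for
\emph{every} $a$ and \emph{every} $f\le x^{1/2-\varepsilon}$. Part iii) is the upper half
of this statement. We prove the lower half only outside the exceptional sets above, and
for fixed $f$ we do not improve Hooley's error term from below. What remains to be ruled
out is that the thin set of primes for which $r(p)$ has a large prime factor
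concentrates in a few progressions.

\section{Some facts on Kummer fields}
Regard $\chi=(\frac D\cdot)$ as a character of $\hat\Z^*=\prod_\ell\Z_\ell^*$. Let
$\mathbb E$ denote the mean, for Haar measure, over the pairs
$(u,v)\in\hat\Z^*\times\hat\Z$ with $u\equiv a\pmod f$. Let $\Omega(n)$ be the set of
pairs with
\begin{equation}\label{omega}
u\equiv1\pmod n,\qquad hv+j(u-1)/2\equiv0\pmod n.
\end{equation}

\begin{lem}\label{galois}
We have
$\varphi(f)d_n(a,f)=\mathbb E\big[(1+\chi(u)(-1)^v){\bf 1}_{\Omega(n)}\big]$.
\end{lem}
{\it Proof}. Let $N$ be a common multiple of $2n$, $f$ and $D$. Put
$\theta=g_0^{1/N}>0$ and $L=\Q(\zeta_N,\theta)$. By Kummer theory
$[L:\Q(\zeta_N)]=N/m$, where $m$ is the largest divisor of $N$ with
$g_0^{1/m}\in\Q(\zeta_N)$. The field $\Q(g_0^{1/m})$ is real and normal, so $g_0^{1/m}$
has no conjugates other than $\pm g_0^{1/m}$. Hence $g_0^{2/m}\in\Q$. Since $g_0$ is not
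a perfect power, $m\le2$. Since $D\mid N$, we get $m=2$.

An automorphism $\sigma$ of $L$ is determined by the pair $(u,v)$ mod $N$ with
$\sigma\zeta_N=\zeta_N^u$ and $\sigma\theta=\zeta_N^v\theta$. Computing
$\sigma\sqrt{g_0}$ in two ways gives $\chi(u)=(-1)^v$. By the degree computation every
pair satisfying this relation occurs. The number $\zeta_{2n}^j\theta^{hN/n}$ is an
$n$th root of $g$, and $\sigma$ multiplies it by $\zeta_n^{hv+j(u-1)/2}$. So $\sigma$
fixes $K_n$ exactly when (\ref{omega}) holds. \qed

\begin{lem}\label{tail}
We have $d_n(a,f)\le2h/(n\varphi({\rm lcm}(n,f)))$. For $y\ge1$,
$$\sum_{n>y}d_n(a,f)\ll\frac{\tau(f)}{\varphi(f)y},\qquad
\sum_a\sum_{n>y}d_n(a,f)\ll\frac1y,$$
where $\tau$ is the divisor function.
\end{lem}
{\it Proof}. The first congruence in (\ref{omega}) holds with probability
$P(n)\le\varphi(f)/\varphi({\rm lcm}(n,f))$. For given $u$ the second holds with
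probability at most $h/n$. This gives the first bound. Now write $n=bm$ with $b=(n,f)$,
so that $\varphi({\rm lcm}(n,f))\ge\varphi(f)\varphi(m)$. The second bound follows on
applying $\sum_{m>Y}1/(m\varphi(m))\ll1/Y$, valid for all $Y>0$, with $Y=y/b$ for each
$b\mid f$. As $\sum_ad_n(a,f)=d_n(1,1)$, the third bound is the case $f=1$ of the second.
\qed

\section{Euler products}
{\it Proof of Theorem} \ref{euler}. The $\ell$-adic components of $(u,v)$ are
independent, and $\Omega(n)=\bigcap_\ell\Omega(n_\ell)$. The sign $\chi(u)(-1)^v$ is a
product of local signs $\xi_\ell$. Namely, with $\chi_\ell=(\frac{\gamma_\ell}\cdot)$,
we have $\xi_\ell=\chi_\ell(u)$ for odd $\ell$ and $\xi_2=\chi_2(u)(-1)^v$. We claim
that, for $n$ a power of $\ell$,
\begin{equation}\label{local}
\mathbb E[{\bf 1}_{\Omega(n)}]=\alpha_\ell(n),\qquad
\mathbb E[\xi_\ell{\bf 1}_{\Omega(n)}]=\beta_\ell(n).
\end{equation}

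The $u\in\Z_\ell^*$ with $u\equiv1\pmod n$ and $u\equiv a\pmod{f_\ell}$, if there are
any, form one class modulo $\max(n,f_\ell)$. The primitive character $\chi_\ell$ is
constant on this class if $\gamma_\ell$ divides the modulus, and has mean zero on it
otherwise. Thus the event $u\equiv1\pmod n$ has probability $P(n)$, and the integral of
$\chi_\ell$ over it is $X_\ell(n)$. Assume now that $u\equiv1\pmod n$.

If $\ell$ is odd, the second congruence in (\ref{omega}) reads $n\mid hv$. It has
probability $(n,h)/n$, which proves (\ref{local}).

If $\ell=2$ and $n\mid h$, the two congruences together say that
$u\equiv1\pmod{2^jn}$. They leave $v$ free, so $(-1)^v$ has mean zero and (\ref{local})
holds.

If $\ell=2$ and $n\nmid h$, then $j(u-1)/2$ is $0$ or $n/2$ modulo $n$, and the second
congruence confines $v$ to one class modulo the even number $n/h_2$. This class is odd
exactly when $j=1$, $n=2h_2$ and $u\not\equiv1\pmod{2n}$. So for $j=1$ and $n=2h_2$ the
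second mean in (\ref{local}) is $\frac12X_2(2n)-\frac12(X_2(n)-X_2(2n))$. In the other
cases it is $(h_2/n)X_2(n)$. The first mean is always $(h_2/n)P(n)$. This proves
(\ref{local}).

By Lemma \ref{galois},
\begin{equation}\label{dn}
\varphi(f)d_n(a,f)=\prod_\ell\alpha_\ell(n_\ell)+\prod_\ell\beta_\ell(n_\ell).
\end{equation}
Put $n=kt$, multiply by $\mu(k)$ and sum over $k$. Both series converge absolutely, and
they factor as stated. By (\ref{local}), $A_\ell$ is the probability of
$\Omega(t_\ell)\setminus\Omega(\ell t_\ell)$ and $B_\ell$ is the integral of $\xi_\ell$
over this set. Hence $|B_\ell|\le A_\ell\le1$.

For $\ell\nmid2Dht$ we have $A_\ell=B_\ell=1-P(\ell)/\ell$. This equals $1-1/\ell$ if
$\ell\mid(a-1,f)$, and is at least $1-1/(\ell^2-\ell)$ otherwise. The remaining factor
$\prod_{\ell\mid2Dht}A_\ell+\prod_{\ell\mid2Dht}B_\ell$ takes only finitely many values
as $a$ and $f$ vary. This gives (\ref{low}). \qed

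\section{Split primes in residue classes}
From now on we assume GRH and take $x$ large. Put $\cL=\log x$, and let $y$ be a
parameter with $4\le y\le x^{1/8}$. Choose a smooth function $W$ with $0\le W\le1$,
supported on $[x/y,x]$, equal to $1$ on $[2x/y,x-x/y]$, and such that $W'\ll y/x$ and
$W''\ll(y/x)^2$. Put $\Li_W=\int W(u)\,du/\log u$. Then $\Li_W=\Li(x)+O(x/(y\cL))$.
Define
$$R_n(f,a)=\sum_{\substack{p\equiv a\ ({\rm mod}\ f)\\ n\mid r(p)}}W(p)-d_n(a,f)\Li_W.$$
For a Dirichlet character $\psi$ mod $f$ we have
$$S_n(\psi):=\sum_a\psi(a)R_n(f,a)
=\sum_{n\mid r(p)}\psi(p)W(p)-\frac{\iota_n(\psi)\Li_W}{[K_n:\Q]}.$$
Here $\iota_n(\psi)=1$ if $\psi$, viewed as a Galois character, factors through
${\rm Gal}(K_n/\Q)$, and $\iota_n(\psi)=0$ otherwise. By orthogonality,
\begin{equation}\label{pars}
\sum_aR_n(f,a)^2=\frac1{\varphi(f)}\sum_{\psi\ {\rm mod}\ f}|S_n(\psi)|^2.
\end{equation}

\begin{lem}\label{grh}
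For $n,f\le x$ we have $S_n(\psi)\ll y\sqrt x$, and hence
$\sum_aR_n(f,a)^2\ll y^2x$.
\end{lem}
{\it Proof}. Put $d=[K_n:\Q]\le n^2$. Let $\Psi$ be the primitive Hecke character of
$K_n$ inducing $\psi\circ N$, where $N$ is the norm. It is trivial exactly when
$\iota_n(\psi)=1$. The function $L(s,\Psi)$ is one of the Hecke factors of the zeta
function of $K_n(\zeta_f)$, so its non-trivial zeros have real part $1/2$. The conductor
of $\Psi$ has norm at most $f^d$. Only primes dividing $n$ or the numerator or denominator
of $g$ ramify in $K_n$, so $\log|{\rm disc}\,K_n|\ll d\cL$ by \cite[Proposition 6]{S}.
By \cite[Lemmas 5.4 and 5.6]{LO}, for real $b$ both the number of zeros with ordinate in
$[b-1,b+1]$ and the quantity $|(L'/L)(\frac14+ib,\Psi)|$ are therefore
$\ll d(\cL+\log(|b|+2))$.

Put $V(u)=W(u)/\log u$ and $\tilde V(s)=\int V(u)u^{s-1}du$. Two integrations by parts
give $\tilde V(s)\ll yx^{\Re s}/(\cL|s|^2)$ for $1/4\le\Re s\le2$. Moving the line of
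integration to $\Re s=1/4$ we obtain
$$\sum_{\mathfrak a}\Lambda(\mathfrak a)\Psi(\mathfrak a)V(N\mathfrak a)
=-\frac1{2\pi i}\int_{(2)}\frac{L'}{L}(s,\Psi)\tilde V(s)\,ds
=\iota_n(\psi)\Li_W+O(dy\sqrt x).$$
The ideals whose norm is not prime, or is a prime dividing $nf$, contribute
$O(d\sqrt x)$. Any other prime $p$ in the support of $W$ is the norm of an ideal exactly
when it splits completely in $K_n$, that is, when $n\mid r(p)$. It then contributes
$d\psi(p)W(p)$. Divide by $d$, and use (\ref{pars}). \qed\\

On average over $f$ we gain a factor $\cL$, by the argument used for the
Barban--Davenport--Halberstam theorem \cite[Chapter 29]{D}.

\begin{lem}\label{bdh}
If $y\le\cL$, $n\le t\cL^2$ and $x\cL^{-10}\le F\le x$, then
$$\sum_{f\le F}\sum_aR_n(f,a)^2\ll Fx/\cL.$$
\end{lem}
{\it Proof}. At most one prime factor of $f$ lies in the support of $W$. So replacing
$\psi$ by the primitive character inducing it changes $S_n(\psi)$ by $O(1)$. By
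(\ref{pars}) the sum is
$$\ll F+\sum_{c\le F}\frac{\log(2F/c)}{\varphi(c)}
\sum_{\substack{\psi\ {\rm mod}\ c\\ {\rm primitive}}}|S_n(\psi)|^2.$$
At most $n^2$ primitive characters have $\iota_n(\psi)=1$. By Lemma \ref{grh} these,
together with the characters with $c\le\sqrt x$, contribute $\ll x^{3/2}\cL^3$. Split
the other terms into ranges $G/2<c\le G$, with $G=2^{-i}F>\sqrt x$. By the large sieve
\cite[Chapter 27]{D} such a range contributes
$$\ll\frac{i+1}{G}(x+G^2)\pi(x)\ll\frac{i+1}{2^i}\cdot\frac{Fx}{\cL}.$$
Summing over $i\ge0$ completes the proof. \qed

\section{Large prime factors of the index}
Following Hooley \cite{H}, we treat the prime factors near $\sqrt x$ separately. Put
$I=(\sqrt x/y^2,\,y\sqrt x\,]$. By Mertens' theorem,
$\sum_{q\in I}1/q\ll(\log y)/\cL$. We define three sets of primes $p\le x$:
\begin{itemize}
\item[] $\cE_0$ consists of those with $W(p)\ne1$;
\item[] $\cE$ consists of $\cE_0$ and of those for which $r(p)$ has a prime factor $q>y$
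outside $I$;
\item[] $\cM$ consists of those with $W(p)=1$ for which $p-1$ has a prime factor in $I$.
\end{itemize}
For a set ${\cal S}$, let ${\cal S}(f,a)$ be the number of its elements congruent to $a$
mod $f$. We know nothing about the distribution of $\cE$, but it is very small. The set
$\cM$ is larger, but it does not involve $g$, and we can bound it class by class.

\begin{lem}\label{size}
We have $|\cE|\ll x/(y\cL)$ and $|\cM|\ll x(\log y)/\cL^2$.
\end{lem}
{\it Proof}. The Brun--Titchmarsh inequality gives the second bound, and also
$|\cE_0|\ll x/(y\cL)$. Now let $W(p)=1$. By Lemmas \ref{tail} and \ref{grh} with $f=1$,
the primes $q$ with $y<q\le\sqrt x/y^2$ account for
$$\ll\sum_{y<q\le\sqrt x/y^2}\Big(\frac x{q^2\cL}+y\sqrt x\Big)\ll\frac x{y\cL}$$
such $p$. If $r(p)>y\sqrt x$, then $p$ divides the numerator of $g^m-1$ for some
$m<\sqrt x/y$. That numerator is non-zero and has $O(m/\cL)$ prime factors exceeding
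$x/y$. So there are $O(x/(y^2\cL))$ primes of this kind. \qed

\begin{lem}\label{middle}
Let $0<\varepsilon<1/2$, $y\le x^{\varepsilon/20}$ and $f\le x^{1-\varepsilon}$. There
are numbers $Z(f,a)\ge0$ such that
$$\cM(f,a)\ll\frac{x\log y}{\varphi(f)\cL^2}+Z(f,a),\qquad\sum_aZ(f,a)\ll\frac xy.$$
If $f\le x^{1/2-\varepsilon}$, we may take $Z(f,a)=0$.
\end{lem}
{\it Proof}. If $f\le x^{1/2-\varepsilon}$, then every $q\in I$ satisfies $q>f$ and
$x/(fq)\ge x^{\varepsilon/2}$. The Brun--Titchmarsh inequality modulo $fq$ then gives
the claim.

For larger $f$ the modulus $fq$ may exceed $x$. We sieve all the numbers $qm+1$ together
and estimate the remainders in mean square. (Compare \cite{BHS}, where the divisor
function is treated in almost all classes.) Put $Q=y^2\sqrt x\le x^{0.55}$. Every
$q\in I$ satisfies $x^{0.45}<q\le Q$ and $x/q\le Q$. At most two such $q$ divide $f$.
They account for at most $2Q\ll x/y$ elements of $\cM$, which we include in the numbers
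$Z(f,a)$.

Let $I'$ be the set of the other primes in $I$. The number of pairs $(q,m)$ with
$q\in I'$ and $1\le m\le x/q$ is $H\ll x(\log y)/\cL$. Let $k\le x$ have no prime factor
in $I'$. Write $H/k+\rho(k,c)$ for the number of these pairs with $qm\equiv c\pmod k$.
We claim that
\begin{equation}\label{var}
\sum_{c\ {\rm mod}\ k}\rho(k,c)^2\ll Q^2\cL^2.
\end{equation}

By Parseval's identity the left side equals
$$\frac1k\sum_{b=1}^{k-1}\Big|\sum_{q\in I'}\sum_{m\le x/q}e^{2\pi ibqm/k}\Big|^2.$$
Given $b$ and $q$, there is an $s\equiv bq\pmod k$ with $0<|s|\le k/2$. The sum over $m$
is then at most $\min(Q,k/|s|)$ in absolute value. Let $J$ run over the $O(\cL)$ numbers
$2^\nu k/Q\le k$ with $\nu=0,1,2,\dots$. Then $\min(Q,k/|s|)\le\sum_{J\ge|s|}2k/J$. Let
$N_J(b)$ count the pairs $(q,s)$ with $q\in I'$, $0<|s|\le J$ and $s\equiv bq\pmod k$.
By Cauchy's inequality the left side of (\ref{var}) is
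$$\ll\cL\sum_J\frac k{J^2}\sum_bN_J(b)^2.$$
A pair $(q,s)$ determines $b$. So the inner sum is at most the number of solutions of
$$s_1q_2\equiv s_2q_1\pmod k,\qquad q_1,q_2\in I',\quad 0<|s_1|,|s_2|\le J.$$
There are at most $2JQ$ choices of $(s_1,q_2)$. Each leaves at most
$2JQ/k+1\le3JQ/k$ values for the non-zero integer $s_2q_1$. Such a value is at most
$x^{1.55}$ in absolute value, so it has at most three prime factors in $I'$. The inner
sum is thus $\ll J^2Q^2/k$, and (\ref{var}) follows.

Now put $z=x^{\varepsilon/20}$. We sift the numbers $qm+1\equiv a\pmod f$, counted with
multiplicity, by the primes below $z$ that do not divide $f$. If $d\le z^2$ and
$(d,f)=1$, the number of multiples of $d$ among them is $H/(fd)+\rho(fd,c_{a,d})$, where
$c_{a,d}\equiv a-1\pmod f$ and $c_{a,d}\equiv-1\pmod d$. The elements of $\cM$ are primes
exceeding $z$, so they survive. We use Selberg's sieve \cite[Chapter 3]{HR} and the
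inequality
$$\sum_{d<z,\ (d,f)=1}\frac{\mu^2(d)}{\varphi(d)}\ge\frac{\varphi(f)}f\log z.$$
The number of survivors is at most
$$\frac H{\varphi(f)\log z}
+\sum_{\substack{d_1,d_2<z\\ (d_1d_2,f)=1}}|\rho(fd,c_{a,d})|,
\qquad d={\rm lcm}(d_1,d_2).$$
The first term has the required size, and we include the second in $Z(f,a)$. For fixed
$d$ the classes $c_{a,d}$ are distinct. By Cauchy's inequality and (\ref{var}), the sum
of the second term over $a$ is therefore
$\ll z^2\sqrt f\,Q\cL\le x^{1-3\varepsilon/10}\cL\ll x/y$. \qed

\section{Proof of Theorems \ref{mean} and \ref{main}}
For $f\le x$ put
$$U(f,a)=\sum_{k\le y^2}|R_{kt}(f,a)|+\frac x\cL\sum_{k>y}d_{kt}(a,f)
+\frac x{\varphi(f)y\cL}.$$
Lemmas \ref{tail} and \ref{grh} and Cauchy's inequality give
\begin{equation}\label{U}
\sum_aU(f,a)\ll y^3\sqrt{\varphi(f)x}+\frac x{y\cL},\qquad
\max_aU(f,a)\ll y^3\sqrt x+\frac{\tau(f)x}{\varphi(f)y\cL}.
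\end{equation}

\begin{Prop}\label{sandwich}
There is a constant $C_0$ such that
$$-C_0U(f,a)-\cE(f,a)-\cM(f,a)\le E(x;f,a)\le C_0U(f,a)+\cE_0(f,a).$$
\end{Prop}
{\it Proof}. Call an integer $m\ge1$ rough if it has no prime factor $\le y$. The sum
$\sum_{k\mid m,\,k\le y}\mu(k)$ equals $1$ if $m$ is rough. Otherwise choose a prime
$\ell\le y$ dividing $m$, and pair each $k$ prime to $\ell$ with $k\ell$. Only the terms
with $k\le y<k\ell$ fail to cancel. So the sum is bounded in absolute value by the number
of divisors of $m$ in $(y,y^2]$.

Let $N(f,a)$ be the sum of $W(p)$ over the primes $p\equiv a\pmod f$ for which $r(p)/t$
is a rough integer. Taking $m=r(p)/t$ above, we find that
$$|N(f,a)-\delta_t(a,f,g)\Li_W|\le\sum_{k\le y^2}|R_{kt}(f,a)|
+2\Li_W\sum_{k>y}d_{kt}(a,f).$$
Since $0\le\delta_t(a,f,g)\le2/\varphi(f)$, it follows that
\begin{equation}\label{N}
N(f,a)=\delta_t(a,f,g)\Li(x)+O(U(f,a)).
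\end{equation}
A prime $p\le x$ of the class with $r(p)=t$ has weight $1$ in $N(f,a)$, unless it lies in
$\cE_0$. A prime with $r(p)\ne t$ that contributes to $N(f,a)$ has a prime $q>y$ dividing
$r(p)$, and so lies in $\cE\cup\cM$. \qed\\

\noindent{\it Proof of Theorem} \ref{mean}. i) Put $\eta=\varphi(f)\cL^2/x$ and
$y=\min(\cL,\eta^{-1/8})$. If $y<4$, the trivial bound $O(x/\cL)$ suffices. Otherwise
Proposition \ref{sandwich}, Lemma \ref{size} and (\ref{U}) give
$$\sum_a|E(x;f,a)|\ll\frac x\cL\Big(y^3\eta^{1/2}+\frac1y+\frac{\log y}\cL\Big)
\ll\frac x\cL\Big(\eta^{1/8}+\frac{\log\cL}\cL\Big).$$

\noindent ii) By i) we may assume that $F\ge x\cL^{-10}$. Put $\eta=F\cL/x$ and
$y=\min(\cL,\eta^{-1/6})$. Again we may assume that $y\ge4$. By Lemma \ref{bdh} and
Cauchy's inequality,
$$\frac1F\sum_{f\le F}\sum_a|R_{kt}(f,a)|\ll\frac x\cL\,\eta^{1/2}\qquad(k\le y^2).$$
On average over $f$ the first bound displayed in i) therefore holds with
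$y^2\eta^{1/2}$ in place of $y^3\eta^{1/2}$. This gives the result. \qed\\

\noindent{\it Proof of Theorem} \ref{main}. For i) and ii) put $y=T^{10}$. If
$y>x^{\varepsilon/20}$, then $\log T\gg\cL$. The Brun--Titchmarsh inequality gives
$E(x;f,a)\ll x/(\varphi(f)\cL)$, so for large $C$ no class is exceptional. We may thus
assume that $y\le x^{\varepsilon/20}$. By Proposition \ref{sandwich} and Lemma
\ref{middle},
\begin{equation}\label{Y}
E(x;f,a)\ll\frac{x\log T}{\varphi(f)\cL^2}+Y(f,a),
\end{equation}
where $Y(f,a)=U(f,a)+\cE(f,a)+Z(f,a)$. If $C$ is large, every exceptional class
therefore satisfies $Y(f,a)>x/(\varphi(f)\cL^2)$.\\

\noindent i) By (\ref{U}) and Lemmas \ref{size} and \ref{middle},
$$\sum_aY(f,a)\ll y^3x^{1-\varepsilon/2}+x/y\ll x/y.$$
The number of exceptional classes is thus $\ll\varphi(f)\cL^2/y\le\varphi(f)T^{-8}$. For
large $x$ it is at most $\varphi(f)/T$.\\

\noindent ii) Here $Z(f,a)=0$. Choose a reduced class $a_f$ for each $f\le F$. Since
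$\sum_{f\le F}\tau(f)/\varphi(f)\ll\cL^2$, we get from (\ref{U}) that
$$\sum_{f\le F}U(f,a_f)\ll y^3x^{1-\varepsilon}+x\cL/y\ll x\cL/y.$$
Let $\nu(m)$ be the number of $f\le F$ with $m\equiv a_f\pmod f$. Then
$$\sum_{m\le x}\nu(m)^2\le\sum_{f_1,f_2\le F}\Big(\frac x{{\rm lcm}(f_1,f_2)}+1\Big)
\ll x\cL^3.$$
By Cauchy's inequality and Lemma \ref{size},
$\sum_f\cE(f,a_f)=\sum_{p\in\cE}\nu(p)\ll x\cL/\sqrt y$. Hence
\begin{equation}\label{maxY}
\sum_{f\le F}\max_aY(f,a)\ll x\cL T^{-5}.
\end{equation}
A modulus with an exceptional class contributes more than $x/(F\cL^2)$ to this sum. The
number of such moduli is thus $\ll F\cL^3T^{-5}\le FT^{-2}$. For large $x$ it is at most
$F/T$.\\

\noindent iii) Take $y=x^{\varepsilon/4}$. Counting all the integers in the class gives
$\cE_0(f,a)\ll x/(fy)+1$. By (\ref{U}) and $\tau(f)\ll x^{\varepsilon/20}$ we have
$U(f,a)\ll x^{1-\varepsilon/5}/\varphi(f)$. Now apply the upper bound in Proposition
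\ref{sandwich}. \qed

\section{Applications}\label{applic}
We continue to assume GRH. Call the class $a$ mod $f$ admissible if
$\delta_t(a,f,g)>0$, which can be decided by Theorem \ref{euler}. Let $p(a,f)$ be the
least prime $p\equiv a\pmod f$ with $r(p)=t$. For $a=t=1$ the problem of bounding
$p(a,f)$ arises in the study of optimal normal bases; see \cite[\S5]{M1}.\\

\noindent{\bf 1)}. {\it A Bombieri--Vinogradov estimate}. Take $T=\cL$ in (\ref{Y}) and
(\ref{maxY}). For $F\le x^{1/2-\varepsilon}$ we obtain
$$\sum_{F/2<f\le F}\max_a|E(x;f,a)|\ll\frac{x\log\log x}{\log^2x}.$$

\noindent{\bf 2)}. {\it The least prime for almost all moduli}. For each
$\varepsilon>0$ there is a $c>0$ such that, for all but $O(F^{1-c/\log\log F})$ moduli
$f\le F$, every admissible class satisfies
$$p(a,f)\le f^{2+\varepsilon}.$$
It suffices to treat $F/2<f\le F$. Put $x=(F/2)^{2+\varepsilon}$. By (\ref{low}) an
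admissible class has $\varphi(f)\delta_t(a,f,g)\gg1/\log\log x$. Apply Theorem
\ref{main} ii), with a smaller $\varepsilon$ and with $T=x^{c/\log\log x}$. If $c$ is
small, the main term exceeds the error in every admissible class that is not
exceptional.\\

\noindent{\bf 3)}. {\it The least prime in almost all classes}. Let
$\omega(f)\to\infty$ arbitrarily slowly. As $f\to\infty$, all but $o(\varphi(f))$ of the
admissible classes satisfy
$$p(a,f)\le\omega(f)\varphi(f)\log^2f.$$
Indeed, by Theorem \ref{mean} i) the densities of the classes that fail add up to
$o(1)$. The mean over $a$ of $\sum_{\ell\mid(a-1,f)}1/\ell$ is
$\sum_{\ell\mid f}1/(\ell^2-\ell)<1$. So, by (\ref{low}), for small $\eta>0$ only
$O(\varphi(f)/\log(1/\eta))$ admissible classes have density below $\eta/\varphi(f)$.
Let $\eta$ tend to $0$ slowly.\\

\noindent{\bf 4)}. {\it Every class to a prime modulus}. Let $t=1$, and suppose that $g$
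is not a square. Let $\Delta$ be the discriminant of $\Q(\sqrt g)$ and put
$w=100!\,h|\Delta|$. Then for every prime $f_0\nmid w$ and every reduced class $a_0$,
$$p(a_0,f_0)\ll f_0^{15}.$$
(For integers $g$, Theorem \ref{zoet} gives this with an unspecified exponent.)

Choose a reduced class $b$ mod $w$ with $(\frac\Delta b)=-1$ and $b\not\equiv1\pmod\ell$
for all odd $\ell\mid w$. If $\Delta=-3$, the second condition implies the first.
Otherwise $\Delta$ has a prime discriminant factor other than $-3$, and its character
can be given either sign without violating the second condition. Combine $a_0$ and $b$
into a class $a$ modulo $f=wf_0$. Then $d_n(a,f)=0$ if $(n,w)>1$, so (\ref{dn}) gives
$$\varphi(f)\delta_1(a,f,g)=\prod_{\ell\nmid w}\Big(1-\frac{P(\ell)}\ell\Big)\ge0.98.$$

We may assume that $f$ is large. Put $x=f^{15}$ and $y=x^{1/10}$. By (\ref{U}) and
(\ref{N}) we have $N(f,a)\ge(0.98+o(1))x/(\varphi(f)\cL)$. It remains to remove the
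primes $p$ with $q\mid r(p)$ for some $q>y$. By the Chebotarev density theorem under GRH
\cite[Th\'eor\`eme 4]{S}, each $q$ accounts for $O(x/q^2+\sqrt x\cL)$ of them. The
$q\le x^{13/30}\cL^{-2}$ therefore account for $O(x/(f\cL^2))$ primes. So do the
$q>x^{8/15}\cL$, by the argument at the end of the proof of Lemma \ref{size}. For the
other $q$ we use the bound $2x/(\varphi(k)\log(x/k))$ of \cite{MV} for the number of
primes up to $x$ in a class mod $k$, with $k=fq$. These $q$ account for at most
$$\Big(\int_{13/30}^{8/15}\frac{2\,du}{u(14/15-u)}+o(1)\Big)\frac x{\varphi(f)\cL}$$
primes of the class. The integral equals $\frac{15}7\log\frac{20}{13}<0.93$. Hence some
prime $p\le x$ with $p\equiv a\pmod f$ has $r(p)=1$.

\end{document}
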